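\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\NN{\mathcal{N}}
\def\MM{\mathcal{M}}
\def\SC{\mathcal{S}}
\def\one{\mathbf{1}}
\numberwithin{equation}{section}

\title[Morse index of least energy nodal solutions]{A short computation of the
Morse index of least energy nodal solutions of the $(p,2)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Agudelo, Restrepo and V\'elez on
least energy nodal solutions of $-\ep^2\Delta u-\Delta_pu=f(u)$, $p>2$, with
Dirichlet boundary condition. The Morse index is computed from the
Poincar\'e--Miranda theorem on a square and the second derivative test in three
variables. This needs no regularity theory and no smooth structure on the nodal
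Nehari set, and it treats all $\ep$ at once. In particular, \emph{every} least
energy nodal solution has Morse index two also when $\ep=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary (a bounded open
interval if $N=1$), and let $p>2$ and $\ep\in\R$. This note concerns the problem
\begin{equation}\label{P}\tag{$\mathcal{P}_\ep$}
\left\{
\begin{aligned}
-\ep^2\Delta u-\Delta_pu&=f(u)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We write
$|\cdot|_r$ for the norm of $L^r(\Omega)$ and work in $X:=W^{1,p}_0(\Omega)$ with
the norm $\|v\|:=|\nabla v|_p$. Put $p^*:=Np/(N-p)$ if $p<N$ and $p^*:=\infty$
otherwise, and let $\lambda_{1,p}:=\inf_{v\neq0}\|v\|^p/|v|_p^p$.

\medskip
With $F(t):=\int_0^tf(s)\,ds$, the conditions on $f$ are those of \cite{ARV}.
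\begin{itemize}
\item[(f1)] $f\in C^1(\R)$ and $|f'(t)|\le A(1+|t|^{q-2})$ on $\R$, for some
$A>0$ and $q\in(p,p^*)$.
\item[(f2)] $f(t)t\ge mF(t)>0$ whenever $|t|\ge T$, for some $T>0$ and
$m\in(p,p^*)$.
\item[(f3)] $\limsup_{t\to0}f(t)/(|t|^{p-2}t)<\lambda_{1,p}$.
\item[(f4)] $f'(t)>(p-1)f(t)/t$ for all $t\ne0$.
\end{itemize}
By (f4), the quotient $f(t)/|t|^{p-1}$ is strictly increasing on $(-\infty,0)$
and on $(0,\infty)$. This monotonicity alone would be enough for all our results;
see the remark after Lemma \ref{rays}.

\medskip
Under (f1), the energy
\[
J_\ep(v):=\int_\Omega\Big(\frac{\ep^2}{2}|\nabla v|^2+\frac1p|\nabla v|^p-F(v)\Big)dx
\]
is of class $C^2$ on $X$ (see e.g.\ \cite{CV}), and
\begin{align*}
DJ_\ep(v)\varphi&=\int_\Omega\Big((\ep^2+|\nabla v|^{p-2})\nabla v\cdot\nabla\varphi
-f(v)\varphi\Big)dx,\\
D^2J_\ep(v)(\varphi,\psi)&=\int_\Omega\Big((\ep^2+|\nabla v|^{p-2})
\nabla\varphi\cdot\nabla\psi-f'(v)\varphi\psi\Big)dx\\
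&\quad+(p-2)\int_\Omega|\nabla v|^{p-4}(\nabla v\cdot\nabla\varphi)
(\nabla v\cdot\nabla\psi)\,dx,
\end{align*}
the last integrand being zero where $\nabla v=0$. By a \emph{solution} of
\eqref{P} we mean a critical point $u$ of $J_\ep$. Its \emph{Morse index}
$m_\ep(u)$ is the supremum of the dimensions of the subspaces of $X$ on which
$D^2J_\ep(u)$ is negative definite. We write $v^+:=\max\{v,0\}$ and
$v^-:=\min\{v,0\}$. The \emph{nodal domains} of a continuous function $v$ are the
components of $\{v\neq0\}$.

\medskip
For the semilinear equation, Castro, Cossio and Neuberger \cite{CCN} found a
sign-changing solution of least energy, and Bartsch and Weth \cite{BW} proved that
such solutions have Morse index two. Bartsch and Degiovanni \cite{BD} worked with
a generalized Hessian when $f$ is only absolutely continuous. Existence for a
class of quasilinear operators is due to Barile and Figueiredo \cite{BF}. The
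Morse index for \eqref{P} was computed by Agudelo, Restrepo and V\'elez
\cite{ARV}, whose theorems we reprove here.

\medskip
To state the results, set $\gamma_\ep(v):=DJ_\ep(v)v$ and
\begin{gather*}
\NN_\ep:=\{v\in X\setminus\{0\}:\gamma_\ep(v)=0\},\qquad
\MM_\ep:=\{v\in X:v^+,v^-\in\NN_\ep\},\\
\SC:=\{v\in X:v^+\ne0,\ v^-\neq0\}.
\end{gather*}
Every solution in $\SC$ lies in the \emph{nodal Nehari set} $\MM_\ep$. A solution
which minimizes $J_\ep$ on $\MM_\ep$ is called a \emph{least energy nodal
solution}. Local minimizers are always understood in the norm topology of $X$.

\begin{theorem}\label{T1}
Assume {\rm(f1)--(f4)} and let $\ep\in\R$. Then \eqref{P} has a least energy nodal
solution $u_\ep$, and
\[
J_\ep(u_\ep)=\min_{\MM_\ep}J_\ep=\min_{v\in\SC}\ \max_{t,s\ge0}J_\ep(tv^++sv^-).
\]
\end{theorem}

This is \cite[Theorem 1]{ARV}. Its proof follows the usual Nehari method (compare
\cite{CCN,BF,SW}) and is included to keep the note self-contained. The main result
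is the next one.

\begin{theorem}\label{T2}
Assume {\rm(f1)} and {\rm(f4)}, let $\ep\in\R$, and let $u\in\MM_\ep$ be a local
minimizer of $J_\ep|_{\MM_\ep}$. Then $u$ solves \eqref{P}, and
\begin{itemize}
\item[(i)] $m_\ep(u)=2$;
\item[(ii)] $u\in C^1(\overline\Omega)$, and $u$ has exactly two nodal domains,
namely $\{u>0\}$ and $\{u<0\}$.
\end{itemize}
In particular, {\rm(i)} and {\rm(ii)} hold for every least energy nodal solution.
\end{theorem}

The case $\ep\ne0$ contains \cite[Theorem 2]{ARV}. For $\ep=0$, the conclusions
are obtained in \cite[Theorem 3]{ARV} for one least energy nodal solution, and in
\cite[Theorem 4(iv)]{ARV} for strict local minimizers. Both statements follow from
Theorems \ref{T1} and \ref{T2}. The authors of \cite{ARV} expected the property
to be generic when $\ep=0$; Theorem \ref{T2} shows that it has no exceptions.

\medskip
The rest of \cite[Theorem 4]{ARV} is an approximation statement. It is no longer
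needed for the Morse index, but it too has a short proof.

\begin{theorem}\label{T3}
Assume {\rm(f1)--(f4)} and let $u$ be a strict local minimizer of $J_0|_{\MM_0}$.
Then for all small $\ep>0$ there is a local minimizer $u_\ep$ of
$J_\ep|_{\MM_\ep}$ such that $u_\ep\to u$ in $X$ as $\ep\to0^+$. Each $u_\ep$, as
well as $u$, has Morse index two and exactly two nodal domains.
\end{theorem}

The difficulty in Theorem \ref{T2} is the bound $m_\ep(u)\le2$, because the maps
$v\mapsto v^\pm$ which define $\MM_\ep$ are not differentiable on $X$. Following
\cite{BW}, the proof in \cite{ARV} shows that $u\in W^{2,p}(\Omega)$ and that
$\MM_\ep\cap W^{2,p}(\Omega)$ is a $C^1$ manifold of codimension two, and then
returns to $X$ by density. The first step requires $\ep\neq0$, so the case $\ep=0$
is reached by a further limiting argument.

We use only the \emph{continuity} of $v\mapsto v^\pm$. It implies that every small
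translate of a small square around $u$ in the plane $\R u^+\oplus\R u^-$ still
meets $\MM_\ep$. Hence $u$ is not an isolated point of $\MM_\ep\cap Y$ for any
three-dimensional space $Y$ containing this plane. But if $m_\ep(u)\ge3$, then $u$
is a strict local maximum of $J_\ep$ on one such $Y$, which contradicts minimality.

\medskip
The first-order version of this idea is known. Liu, Wang and Wang \cite{LWW} showed
that nodal minimizers are solutions by perturbing the surface $tu^++su^-$ in the
direction of a test function; see also Bartsch, Weth and Willem \cite{BWW} and, for
the use of Miranda's theorem with the $p$-Laplacian, Derlet and Genoud \cite{DG}.
Our Lemmas \ref{crossing} and \ref{critical} are a variant of that argument. The
principle that a $k$-dimensional minimax produces a critical point of index at most
$k$ is also classical, see Lazer and Solimini \cite{LS}. The contribution of this
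note is the observation that here a plain translation already gives the index
bound, and gives it at every local minimizer.

\medskip
Section \ref{S2} contains the basic lemmas and the proof of Theorem \ref{T1}.
Section \ref{S3} gives the $C^1$ regularity, which is used only for Theorem
\ref{T2}(ii). Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and
\ref{S5}. The proof of Theorem \ref{T2}(i) consists of Lemmas
\ref{rays}--\ref{pieces} and the first half of Section \ref{S4}. No result of
\cite{ARV} is used.

\section{Preliminary lemmas and existence}\label{S2}

Conditions (f1) and (f4) are in force from now on. We start with some standard
facts. The embedding $X\subset L^q(\Omega)$ is compact, so
$v\mapsto\int_\Omega F(v)\,dx$ is weakly sequentially continuous and $J_\ep$ is
weakly sequentially lower semicontinuous. Both $J_\ep(v)$ and $\gamma_\ep(v)$ are
continuous in $(\ep,v)\in\R\times X$.

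For $v\in X$ we have $\nabla v^\pm=\one_{\{\pm v>0\}}\nabla v$, and $\nabla v=0$
a.e.\ on $\{v=0\}$ (see \cite[Section 7.4]{GT}). Therefore
\begin{equation}\label{split}
J_\ep(tv^++sv^-)=J_\ep(tv^+)+J_\ep(sv^-),\qquad
DJ_\ep(v)v^\pm=\gamma_\ep(v^\pm).
\end{equation}
The maps $v\mapsto v^\pm$ are continuous from $X$ to $X$. Indeed, if $v_n\to v$ in
$X$, then
\[
\nabla v_n^+-\nabla v^+=\one_{\{v_n>0\}}\nabla(v_n-v)
+(\one_{\{v_n>0\}}-\one_{\{v>0\}})\nabla v,
\]
and by dominated convergence the last term tends to zero in $L^p$ along any
subsequence on which $v_n\to v$ a.e. In particular $\SC$ is open. If only
$v_n\rightharpoonup v$, then $v_n^\pm$ is bounded in $X$ and tends to $v^\pm$ in
$L^q(\Omega)$, so $v_n^\pm\rightharpoonup v^\pm$.

\begin{lemma}\label{rays}
Let $w\in\NN_\ep$. Then
\begin{itemize}
\item[(i)] $\gamma_\ep(tw)>0$ for $0<t<1$, and $\gamma_\ep(tw)<0$ for $t>1$;
\item[(ii)] $J_\ep(tw)\le J_\ep(w)$ for all $t\ge0$;
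\item[(iii)] $D^2J_\ep(w)(w,w)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (f4), the function
\[
t^{-p}\gamma_\ep(tw)=\ep^2t^{2-p}|\nabla w|_2^2+\|w\|^p
-\int_{\{w\ne0\}}\frac{f(tw)}{|tw|^{p-1}}\,|w|^{p-1}w\,dx
\]
is strictly decreasing in $t>0$, and it vanishes at $t=1$. This gives (i), and (ii)
follows because $\frac{d}{dt}J_\ep(tw)=\gamma_\ep(tw)/t$. For (iii), put
$H(t):=f'(t)t^2-(p-1)f(t)t$, which is positive for $t\ne0$. Subtracting
$(p-1)\gamma_\ep(w)=0$ from $D^2J_\ep(w)(w,w)$, we get
\[
D^2J_\ep(w)(w,w)=-(p-2)\ep^2|\nabla w|_2^2-\int_\Omega H(w)\,dx<0.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The last inequality is the only place where the pointwise
form of (f4) is used. Suppose merely that $f(t)/|t|^{p-1}$ is strictly increasing
on each half-line. Then $H\ge0$ and $H$ vanishes identically on no interval, so
$G(t):=\int_0^t\min\{H(s),1\}\,ds$ is $C^1$, Lipschitz and strictly increasing. If
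$H(w)=0$ a.e., then $G(w)\in X$ has zero gradient, which forces $w=0$. So (iii),
and everything below, remains true.

\medskip
We need the two-dimensional \emph{Poincar\'e--Miranda theorem} \cite{Mi}: if
$g^+,g^-$ are continuous real functions on $[a,b]^2$ such that
\begin{equation}\label{signs}
g^+(a,s)>0>g^+(b,s),\qquad g^-(t,a)>0>g^-(t,b)\qquad\text{for all }t,s\in[a,b],
\end{equation}
then $g^+$ and $g^-$ have a common zero. The following consequence replaces the
tangent space to $\MM_\ep$.

\begin{lemma}\label{crossing}
Let $u\in\MM_\ep$ and $\varphi\in X$. There are positive numbers $r_n\to0$,
$t_n\to1$ and $s_n\to1$ such that
\[
t_nu^++s_nu^-+r_n\varphi\in\MM_\ep\qquad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. For $r\in\R$ and $(t,s)\in R:=[1-\delta,1+\delta]^2$, set
\[
v_r(t,s):=tu^++su^-+r\varphi,\qquad
g_r^\pm(t,s):=\gamma_\ep\big(v_r(t,s)^\pm\big).
\]
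These functions are continuous in $(r,t,s)$. For $r=0$ we have $v_0(R)\subset\SC$,
$g_0^+(t,s)=\gamma_\ep(tu^+)$ and $g_0^-(t,s)=\gamma_\ep(su^-)$. Thus $g_0^\pm$
satisfy \eqref{signs} on $R$, by Lemma \ref{rays}(i). Since $R$ is compact, there
is $r\in(0,\delta)$ such that still $v_r(R)\subset\SC$ and $g_r^\pm$ satisfy
\eqref{signs}. At a common zero $(t,s)\in R$ of $g_r^\pm$ we have
$v_r(t,s)\in\MM_\ep$. Now take $\delta=1/(n+1)$.
\end{proof}

\begin{lemma}\label{critical}
Every local minimizer $u$ of $J_\ep|_{\MM_\ep}$ solves \eqref{P}.
\end{lemma}

\begin{proof}
Given $\varphi\in X$, apply Lemma \ref{crossing} and put $w_n:=t_nu^++s_nu^-$.
Minimality, \eqref{split} and Lemma \ref{rays}(ii) show that for large $n$
\[
J_\ep(w_n+r_n\varphi)\ge J_\ep(u)\ge J_\ep(w_n).
\]
By the mean value theorem, $DJ_\ep(w_n+\theta_n\varphi)\varphi\ge0$ for some
$\theta_n\in(0,r_n)$. In the limit, $DJ_\ep(u)\varphi\ge0$. As $\varphi$ is
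arbitrary, $DJ_\ep(u)=0$.
\end{proof}

Negative directions of the Hessian come from the following familiar computation.

\begin{lemma}\label{pieces}
Let $u$ solve \eqref{P}, and let $D_1,\dots,D_k\subset\Omega$ be disjoint
measurable sets such that $w_i:=\one_{D_i}u\in X\setminus\{0\}$ and
$\nabla w_i=\one_{D_i}\nabla u$. Then $D^2J_\ep(u)$ is negative definite on the
$k$-dimensional space spanned by $w_1,\dots,w_k$.
\end{lemma}

\begin{proof}
We have $\gamma_\ep(w_i)=DJ_\ep(u)w_i=0$, so $w_i\in\NN_\ep$. Lemma \ref{rays}(iii)
gives $D^2J_\ep(u)(w_i,w_i)=D^2J_\ep(w_i)(w_i,w_i)<0$. Since the sets are disjoint,
$D^2J_\ep(u)(w_i,w_j)=0$ for $i\ne j$.
\end{proof}

We turn to existence, for which (f2) and (f3) are needed. Together with (f1), they
provide $\mu\in(0,\lambda_{1,p})$ and $a,C>0$ such that for all $t\in\R$
\begin{equation}\label{growth}
f(t)t\le\mu|t|^p+C|t|^q,\qquad f(t)t\ge mF(t)-C,\qquad F(t)\ge a|t|^m-C.
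\end{equation}

\begin{lemma}\label{projection}
Assume {\rm(f1)--(f4)}.
\begin{itemize}
\item[(i)] There is $\rho>0$ such that $|w|_q\ge\rho$ for all $w\in\NN_\ep$.
\item[(ii)] For $v\in\SC$, the set $\{tv^++sv^-:t,s>0\}$ contains exactly one point
$\pi_\ep(v)$ of $\MM_\ep$. The map $(\ep,v)\mapsto\pi_\ep(v)$ is continuous on
$\R\times\SC$.
\item[(iii)] The functional $\Psi_\ep(v):=J_\ep(\pi_\ep(v))$ coincides with $J_\ep$
on $\MM_\ep$, satisfies
\[
\Psi_\ep(v)=\max_{t,s\ge0}J_\ep(tv^++sv^-),
\]
and is weakly sequentially lower semicontinuous on $\SC$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{growth} and Sobolev's inequality, there is $c>0$ with
\[
\gamma_\ep(w)\ge(1-\mu/\lambda_{1,p})\|w\|^p-C|w|_q^q\ge c|w|_q^p-C|w|_q^q.
\]
So $\gamma_\ep(w)>0$ when $0<|w|_q<\rho$, for a suitable $\rho>0$. This proves (i).

For $w\neq0$ it also shows that $\gamma_\ep(tw)>0$ for small $t>0$, while
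$\gamma_\ep(tw)\to-\infty$ as $t\to\infty$ by \eqref{growth}. Hence
$\tau w\in\NN_\ep$ for some $\tau=\tau_\ep(w)>0$, which is unique by Lemma
\ref{rays}(i). If $0<t_1<\tau<t_2$, then $\gamma_\ep(t_1w)>0>\gamma_\ep(t_2w)$, and
these inequalities persist under small changes of $(\ep,w)$. Thus $\tau_\ep(w)$ is
continuous in $(\ep,w)$, and (ii) holds with
$\pi_\ep(v)=\tau_\ep(v^+)v^++\tau_\ep(v^-)v^-$.

Clearly $\pi_\ep(v)=v$ on $\MM_\ep$. The formula in (iii) follows from
\eqref{split} and Lemma \ref{rays}(ii). It exhibits $\Psi_\ep$ as a supremum of
weakly sequentially lower semicontinuous functionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{projection}, $\MM_\ep\ne\emptyset$ and
$\alpha:=\inf_{\MM_\ep}J_\ep=\inf_\SC\Psi_\ep$. For $v\in\MM_\ep$, \eqref{split}
and \eqref{growth} give
\[
J_\ep(v)=J_\ep(v)-\frac1m\gamma_\ep(v)\ge
\Big(\frac1p-\frac1m\Big)\|v\|^p-\frac Cm\operatorname{meas}(\Omega).
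\]
Hence there is a minimizing sequence $v_n\in\MM_\ep$ with a weak limit $v$. By
Lemma \ref{projection}(i), $|v^\pm|_q\ge\rho$, so $v\in\SC$. Then
$\Psi_\ep(v)\le\liminf\Psi_\ep(v_n)=\alpha$. Therefore $u_\ep:=\pi_\ep(v)$ attains
both infima, and it is a solution by Lemma \ref{critical}.
\end{proof}

\section{Regularity}\label{S3}

This section is classical. We combine De Giorgi's iteration (see \cite{LU}) with
the following case of Lieberman's theorem \cite[Theorem 1]{Li}. \emph{Let
$\mathcal A\in C^1(\R^N,\R^N)$ satisfy
\[
D\mathcal A(z)\xi\cdot\xi\ge\lambda(\kappa+|z|)^{p-2}|\xi|^2,\qquad
|D\mathcal A(z)|\le\Lambda(\kappa+|z|)^{p-2}
\]
for all $z,\xi\in\R^N$, with constants $\lambda,\Lambda>0$ and $\kappa\in[0,1]$. If
$h\in L^\infty(\Omega)$, then every bounded weak solution $u\in X$ of
$-\operatorname{div}\mathcal A(\nabla u)=h$ lies in
$C^{1,\beta}(\overline\Omega)$ for some $\beta>0$.}

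\begin{lemma}\label{regular}
Every solution $u$ of \eqref{P} belongs to $C^1(\overline\Omega)$.
\end{lemma}

\begin{proof}
For $k\ge1$, test the equation with $\operatorname{sign}(u)(|u|-k)^+$. Sobolev's
inequality and (f1) give, with $C$ independent of $k$,
\[
\big|(|u|-k)^+\big|_q^p\le C\int_{\{|u|>k\}}|u|^q\,dx.
\]
Let $K\ge1$, $k_j:=K(2-2^{-j})$ and $y_j:=|(|u|-k_j)^+|_q^q$ for $j\ge0$. On
$\{|u|>k_{j+1}\}$ we have $|u|\le2^{j+2}(|u|-k_j)$. Consequently
\[
y_{j+1}\le C_1b^jy_j^{1+\sigma},\qquad\sigma:=\frac qp-1>0,\quad b:=2^{q^2/p},
\]
with $C_1$ independent of $j$ and $K$. Choose $K$ so large that
$C_1y_0^\sigma\le b^{-1/\sigma}$. By induction $y_j\le b^{-j/\sigma}y_0\to0$, so
$|u|\le2K$ a.e.

Now $h:=f(u)$ is bounded. Let $\mathcal A(z):=(\ep^2+|z|^{p-2})z$. The symmetric
matrix $D\mathcal A(z)$ has its eigenvalues between $\ep^2+|z|^{p-2}$ and
$\ep^2+(p-1)|z|^{p-2}$. So Lieberman's theorem applies, with $\kappa=0$ if $\ep=0$
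and $\kappa=1$ otherwise. (If $N=1$, simply note that $\mathcal A(u')$ is Lipschitz
and that $\mathcal A$ is a homeomorphism of $\R$.)
\end{proof}

\section{Morse index for every $\ep$}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{critical}, $u$ is a solution. Write $Q:=D^2J_\ep(u)$.

\medskip
(i) By Lemma \ref{pieces}, $Q$ is negative definite on the plane
$E:=\R u^+\oplus\R u^-$, so $m_\ep(u)\ge2$.

Suppose that $Q$ is negative definite on some space of dimension three. That space
contains a vector $\varphi\ne0$ satisfying the two linear conditions
$Q(\varphi,u^\pm)=0$. Since $Q(\varphi,\varphi)<0$ and $\varphi$ is $Q$-orthogonal
to $E$, we see that $\varphi\notin E$ and that $Q$ is negative definite on
\[
Y:=E\oplus\R\varphi.
\]
Thus $u\in Y$ is a critical point, with negative definite Hessian, of the function
$J_\ep|_Y$ of three real variables. Hence
\[
J_\ep(v)<J_\ep(u)\qquad\text{for all }v\in Y\setminus\{u\}\text{ close to }u.
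\]
However, the points $t_nu^++s_nu^-+r_n\varphi$ of Lemma \ref{crossing} lie in
$\MM_\ep\cap Y$, converge to $u$, and differ from $u$ because $r_n>0$. This
contradicts the local minimality of $u$ on $\MM_\ep$. Therefore $m_\ep(u)=2$.

\medskip
(ii) By Lemma \ref{regular}, $u\in C^1(\overline\Omega)$, and so $u=0$ on
$\partial\Omega$. Let $D$ be a nodal domain, say with $u>0$ in $D$. Then $D$ is open
and $u=0$ on $\partial D$. For $\delta>0$, the function $\one_D(u-\delta)^+$ has
compact support in $D$. It therefore belongs to $X$, with gradient
$\one_{D\cap\{u>\delta\}}\nabla u$. Letting $\delta\to0$, we obtain $\one_Du\in X$
and $\nabla(\one_Du)=\one_D\nabla u$. By Lemma \ref{pieces}, the number of nodal
domains is at most $m_\ep(u)=2$. Since $\{u>0\}$ and $\{u<0\}$ are both nonempty,
each of them is connected.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Let $U$ be a neighbourhood of $u$ such that $J_0>J_0(u)$ on
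$(\MM_0\cap U)\setminus\{u\}$. Since $\SC$ is open, $\pi_0$ is continuous and
$\pi_0(u)=u$, there is a closed ball $B\subset\SC$ centred at $u$ with
$\pi_0(B)\subset U$. The ball is weakly sequentially compact, so by Lemma
\ref{projection}(iii) the functional $\Psi_\ep$ attains its minimum over $B$ at
some $v_\ep$. Put $u_\ep:=\pi_\ep(v_\ep)\in\MM_\ep$. Then
\begin{equation}\label{localmin}
J_\ep(u_\ep)=\Psi_\ep(v_\ep)\le\Psi_\ep(v)=J_\ep(v)
\qquad\text{for all }v\in\MM_\ep\cap B.
\end{equation}

We claim that $u_\ep\to u$ in $X$ as $\ep\to0^+$. It is enough to prove this along
sequences $\ep_n\to0^+$ for which $v_n:=v_{\ep_n}$ has a weak limit $v\in B$. Write
$\pi_0(v)=tv^++sv^-$ with $t,s>0$, and set $w_n:=tv_n^++sv_n^-$. Then
$w_n\rightharpoonup\pi_0(v)$, and
\[
J_0(w_n)\le J_{\ep_n}(w_n)\le\Psi_{\ep_n}(v_n)\le\Psi_{\ep_n}(u)
\longrightarrow J_0(u)
\]
by Lemma \ref{projection}. Since $\pi_0(v)\in\MM_0\cap U$, it follows that
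\[
J_0(u)\le J_0(\pi_0(v))\le\liminf_{n\to\infty}J_0(w_n)
\le\limsup_{n\to\infty}J_0(w_n)\le J_0(u).
\]
So $J_0(w_n)\to J_0(u)$, and $\pi_0(v)=u$ by the choice of $U$. As
$\int_\Omega F(w_n)\,dx\to\int_\Omega F(u)\,dx$, we deduce that $\|w_n\|\to\|u\|$.
Uniform convexity of $X$ now gives $w_n\to u$ strongly. Hence
\[
u_{\ep_n}=\pi_{\ep_n}(v_n)=\pi_{\ep_n}(w_n)\longrightarrow\pi_0(u)=u,
\]
which proves the claim.

For small $\ep>0$ the point $u_\ep$ is therefore interior to $B$, and
\eqref{localmin} says that it is a local minimizer of $J_\ep|_{\MM_\ep}$. Theorem
\ref{T2}, applied to $u_\ep$ and to $u$, gives the remaining assertions. \qed

\begin{thebibliography}{99}

\bibitem{ARV} O. Agudelo, D. Restrepo and C. V\'elez, \emph{Existence and Morse
index of least energy nodal solution of the $(p,2)$-laplacian}, arXiv:1812.02389
(2018).

\bibitem{BF} S. Barile and G. M. Figueiredo, \emph{Existence of a least energy
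nodal solution for a class of $p\&q$-quasilinear elliptic equations}, Adv.
Nonlinear Stud. 14 (2014), 511--530.

\bibitem{BD} T. Bartsch and M. Degiovanni, \emph{Nodal solutions of nonlinear
elliptic Dirichlet problems on radial domains}, Rend. Lincei Mat. Appl. 17 (2006),
69--85.

\bibitem{BW} T. Bartsch and T. Weth, \emph{A note on additional properties of sign
changing solutions to superlinear elliptic equations}, Topol. Methods Nonlinear
Anal. 22 (2003), 1--14.

\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, \emph{Partial symmetry of least
energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005),
1--18.

\bibitem{CCN} A. Castro, J. Cossio and J. M. Neuberger, \emph{A sign-changing
solution for a superlinear Dirichlet problem}, Rocky Mountain J. Math. 27 (1997),
1041--1053.

\bibitem{CV} S. Cingolani and G. Vannella, \emph{Critical groups computations on a
class of Sobolev Banach spaces via Morse index}, Ann. Inst. H. Poincar\'e Anal. Non
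Lin\'eaire 20 (2003), 271--292.

\bibitem{DG} A. Derlet and F. Genoud, \emph{Existence of nodal solutions for
quasilinear elliptic problems in $\R^N$}, arXiv:1312.3457 (2013).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear
Elliptic Equations}, Academic Press, 1968.

\bibitem{LS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator
equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12
(1988), 761--775.

\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate
elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{LWW} J.-Q. Liu, Y.-Q. Wang and Z.-Q. Wang, \emph{Solutions for quasilinear
Schr\"odinger equations via the Nehari method}, Comm. Partial Differential
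Equations 29 (2004), 879--901.

\bibitem{Mi} C. Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un.
Mat. Ital. (2) 3 (1940), 5--7.

\bibitem{SW} A. Szulkin and T. Weth, \emph{The method of Nehari manifold}, in
Handbook of Nonconvex Analysis and Applications, International Press, 2010,
597--632.

\end{thebibliography}

\end{document}
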